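\documentclass[10pt, a4paper, reqno, oneside]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{corint}[thmint]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
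\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\MG}{\mathcal{M}^{\mathsf{G}}}
\newcommand{\Ish}{I^{\mathrm{sh}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}

\title[A weighted Ricci trace and diverging sequences of invariant metrics]{A weighted Ricci trace and \\ diverging sequences of invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pediconi's structure theorem for diverging sequences of unit volume invariant metrics with bounded curvature on a compact homogeneous space $\sG/\sH$. It rests on an elementary lower bound for a weighted trace of the Ricci tensor, valid for every invariant metric. We also obtain an algebraic proof of the Palais-Smale condition for the scalar curvature functional at positive levels.
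\end{abstract}

\maketitle

\section{Introduction}

Let $M^m=\sG/\sH$ be a connected homogeneous space, where $\sG$ and $\sH$ are compact, possibly disconnected Lie groups, and let $\MG_1$ be the space of $\sG$-invariant metrics of volume one on $M$. A sequence in $\MG_1$ is called {\it diverging} if no compact subset of $\MG_1$ contains it. \smallskip

Such sequences arise in the search for invariant Einstein metrics, which are the critical points of $\scal:\MG_1\to\mathbb{R}$. B\"ohm, Wang and Ziller showed that a Palais-Smale sequence at a positive level cannot diverge \cite[Thm A]{BWZ}. For connected $\sH$, they also showed that a Palais-Smale sequence at level zero forces $M$ to be a homogeneous torus bundle \cite[Thm 2.1]{BWZ}. Pediconi extended the latter result to all diverging sequences with bounded curvature, and to disconnected $\sH$ \cite[Thm A]{Ped}. Our aim is to give a simpler proof of his theorem. We state it with the only consequence of the bound $|\sec(g^{(n)})|\leq C$ that we use.

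\begin{thmint} \label{thmA}
Suppose that $\MG_1$ contains a diverging sequence $(g^{(n)})$ such that $\Ric(g^{(n)})\leq\kappa\,g^{(n)}$ for some constant $\kappa>0$. Then $\sG$ has a closed subgroup $\sK\supsetneq\sH$ for which $\sK/\sH$ is a torus.
\end{thmint}

The main result of \cite{Ped} in its complete form, \cite[Thm 4.3]{Ped}, says more. The group $\sK$ comes from the shrinking eigenspaces of the metrics, the sequence is asymptotically of submersion type, and its limit direction determines a flag of subalgebras which constrains the scalar curvature. We prove all these assertions in Theorem \ref{structure}. They have the following consequence, which is \cite[Thm C]{Ped}.

\begin{thmint} \label{thmB}
If the sequence in Theorem \ref{thmA} also satisfies $\scal(g^{(n)})\geq\ep>0$, then it determines a further closed subgroup $\sK'\supsetneq\sK$ for which $\sK'/\sH$ is not a torus.
\end{thmint}

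In \cite[Thm 4.1]{Ped}, Theorem \ref{thmA} is obtained from a three-step asymptotic analysis of sums of sectional curvatures, which includes two descending inductions on the eigenvalues. For the complete statement, this analysis is repeated along the flag. Each repetition uses a scalar curvature estimate of B\"ohm \cite[Lemma 5.55]{Bo1}, which depends on a \L ojasiewicz-type inequality proved by a further induction \cite[Prop A.1]{Ped}. The same scheme was adapted to ancient Ricci flows in \cite[Thm 3.1]{KPS}. Under additional bounds on the diameter and on the derivatives of the curvature, a collapsing torus has also been obtained from Fukaya's fibration theorem \cite[Thm B]{KP}.

We replace the asymptotic analysis by an inequality for a single metric. Diagonalize the metric with respect to a bi-invariant one, list the eigenvectors $e_1,\dots,e_m$ by increasing eigenvalue, and add up the Ricci curvatures in these directions with weights $2,4,\dots,2^m$. Every squared structure constant then has a positive coefficient (Proposition \ref{trace}), so that an upper Ricci bound controls each of them separately. Theorem \ref{thmA}, the submersion property and the flag follow by passing to the limit. The assertion on the scalar curvature needs one more ingredient, a commutator identity (Lemma \ref{comm}), which takes the place of the \L ojasiewicz-type inequality.

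The closest precedent for the weighted trace is B\"ohm's algebraic proof of Bochner's theorem \cite[Sec 2]{Bo2}, which exploits the sign of the Ricci curvature in the direction of the largest eigenvalue. The inductions of \cite{Ped} also start from the largest eigenvalue, and the weights may be seen as a way of performing such a descent all at once. \smallskip

The same two ingredients give a new proof of \cite[Thm A]{BWZ}. Here, $\Ric^{\mathrm{o}}$ denotes the traceless Ricci tensor.

\begin{corint} \label{corC}
Every sequence $(g^{(n)})\subset\MG_1$ with $\scal(g^{(n)})\to\ep>0$ and $|\Ric^{\mathrm{o}}(g^{(n)})|_{g^{(n)}}\to0$ has a subsequence converging to an Einstein metric in $\MG_1$.
\end{corint}

The original proof relies on Cheeger-Colding theory. The problem of finding an algebraic one was raised in \cite[Sec 1]{Ped} and \cite[Problem 9]{BK}, and we are not aware of an earlier solution. \smallskip

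Section \ref{sec2} fixes the notation and recalls the formula for the Ricci curvature. Section \ref{sec3} contains the two ingredients described above. Theorem \ref{thmA}, the structure theorem and Theorem \ref{thmB} are proved in Section \ref{sec4}, and Corollary \ref{corC} in Section \ref{sec5}. The proofs use only textbook facts.

\section{Preliminaries and notation} \label{sec2}

\subsection{Invariant metrics} \label{metrics} \hfill \par

Let $\fh\subset\fg$ be the Lie algebras of $\sH\subset\sG$. Choose an $\Ad(\sG)$-invariant inner product $Q$ on $\fg$, with norm $|\cdot|$, and put $\fm:=\fh^{\perp}$. We regard $\sG$-invariant metrics on $M$ as $\Ad(\sH)$-invariant inner products on $\fm$, and we scale $Q$ so that $Q|_{\fm}$ has volume one.

The eigenspaces of an invariant metric $g$ with respect to $Q$ are $\Ad(\sH)$-invariant. Hence there is a $Q$-orthogonal splitting $\fm=\fm_1+\dots+\fm_\ell$ into irreducible $\Ad(\sH)$-modules such that
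\begin{equation} \label{diag}
g=\la_1Q|_{\fm_1}+\dots+\la_\ell Q|_{\fm_\ell}\,,\qquad 0<\la_1\leq\dots\leq\la_\ell\,.
\end{equation}
An {\it adapted basis} $(e_1,\dots,e_m)$ is obtained by listing $Q$-orthonormal bases of $\fm_1,\dots,\fm_\ell$, in this order. The indices $i,j,k\in I:=\{1,\dots,\ell\}$ will refer to modules, and $\al,\be,\ga\in\{1,\dots,m\}$ to basis vectors. We put
$$x_\al:=g(e_\al,e_\al)\,,\qquad s_{\al\be\ga}:=Q([e_\al,e_\be],e_\ga)^2\,,\qquad [ijk]:=\sum_{e_\al\in\fm_i,\,e_\be\in\fm_j,\,e_\ga\in\fm_k}s_{\al\be\ga}\,.$$
Thus $x_1\leq\dots\leq x_m$ are the $\la_i$ repeated with multiplicity, and $g\in\MG_1$ if and only if $x_1\cdots x_m=1$. Since $Q([\cdot,\cdot],\cdot)$ is alternating, $s_{\al\be\ga}$ is symmetric in its indices and vanishes unless they are distinct.

Let $(z_a)$ be a $Q$-orthonormal basis of $\fh$, and set
\begin{equation} \label{casimir}
c_\al:=\sum_a\big|[z_a,e_\al]\big|^2=\sum_\be\big|[e_\al,e_\be]_{\fh}\big|^2\,.
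\end{equation}
The Casimir operator $-\sum_a\ad(z_a)^2$ is symmetric, preserves each $\fm_i$ and commutes with $\Ad(\sH)$. It is therefore scalar on each $\fm_i$, and $c_\al$ is one of its eigenvalues. In particular, the $c_\al$ belong to a finite set which does not depend on $g$.

\subsection{Ricci curvature} \hfill \par

Let $B$ be the Killing form of $\fg$ and let $X_\al:=e_\al/\sqrt{x_\al}$, a $g$-orthonormal basis of $\fm$. Since $\sG$ is unimodular, \cite[Cor 7.38]{Bes} states that, for $X\in\fm$,
$$\Ric(g)(X,X)=-\frac12B(X,X)-\frac12\sum_\be\big|[X,X_\be]_{\fm}\big|_g^2+\frac14\sum_{\be,\ga}g\big([X_\be,X_\ga]_{\fm},X\big)^2\,.$$
As $\ad(e_\al)$ is skew-symmetric, we have $-B(e_\al,e_\al)=2c_\al+\sum_{\be,\ga}s_{\al\be\ga}$ (compare \cite[Lemma 1.5]{WZ}). So $\ric_\al:=\Ric(g)(X_\al,X_\al)$ is given by
\begin{equation} \label{ric}
\begin{aligned}
\ric_\al&=\frac{c_\al}{x_\al}+\sum_{\be,\ga}s_{\al\be\ga}\Big(\frac1{2x_\al}-\frac{x_\ga}{2x_\al x_\be}+\frac{x_\al}{4x_\be x_\ga}\Big)\\
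&=\frac{c_\al}{x_\al}+\sum_{\be<\ga}s_{\al\be\ga}\,\frac{x_\al^2-(x_\be-x_\ga)^2}{2x_\al x_\be x_\ga}\,.
\end{aligned}
\end{equation}

\subsection{$\sH$-subalgebras and submersion directions} \hfill \par

We follow the terminology of \cite{Bo1} and \cite[Sec 3]{Ped}. An {\it $\sH$-subalgebra} is an $\Ad(\sH)$-invariant subalgebra $\fk$ with $\fh\subsetneq\fk\subsetneq\fg$. It is {\it toral} if $[\fk,\fk]\subset\fh$. Writing $\fa:=\fk\cap\fm$, this is equivalent to
\begin{equation} \label{toral}
[\fh,\fa]=[\fa,\fa]=\{0\}\,.
\end{equation}
Indeed, if $\fk$ is toral then $[\fh,\fa]\subset\fh\cap\fa=\{0\}$, and so $[\fa,\fa]$ is both contained in $\fh$ and orthogonal to it. The converse is clear.

Given an $\sH$-subalgebra $\fk$, let $\sS$ be the closure of the connected subgroup of $\sG$ with Lie algebra $\fk$. Since $\sH$ normalizes $\sS$, the set $\sK(\fk):=\sS\sH$ is a compact subgroup, and it contains $\sH$ properly. The next fact is standard (see \cite[Prop 3.2]{Ped}), and we include a proof for completeness.

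\begin{lemma} \label{group}
The manifold $\sK(\fk)/\sH$ is a torus if and only if $\fk$ is toral.
\end{lemma}

\begin{proof}
If \eqref{toral} holds, then $\sT:=\overline{\exp(\fa)}$ is a torus and $\sK(\fk)=\sT\sH$. So $\sK(\fk)/\sH=\sT/(\sT\cap\sH)$ is a torus.

For the converse, let $\fs$ be the Lie algebra of $\sS$. The compact connected group $\sS$ acts transitively on $\sK(\fk)/\sH$, and by averaging every de Rham class contains an $\sS$-invariant form. A closed invariant $1$-form is determined by a linear form on $\fs$ which vanishes on $\fh+[\fs,\fs]$. If $\fk$ is not toral, this subspace is larger than $\fh$. Then the first Betti number of $\sK(\fk)/\sH$ is smaller than its dimension, and it is not a torus.
\end{proof}

A {\it flag} is a chain $\zeta=(\fk_1\subsetneq\dots\subsetneq\fk_p)$ of $\sH$-subalgebras. Let $v$ be a symmetric $\Ad(\sH)$-equivariant endomorphism of $\fm$ with $\Tr(v)=0$ and $\Tr(v^2)=1$. Let $\hat v_1<\dots<\hat v_L$ be its eigenvalues and $E_1,\dots,E_L$ its eigenspaces. One calls $v$ a {\it $\zeta$-submersion direction} if, for each $1\leq q\leq p$, one has $\fk_q=\fh+E_1+\dots+E_q$ and
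\begin{equation} \label{subdir}
a,b,c\geq q\,,\quad Q([E_a,E_b],E_c)\neq\{0\}\quad\Longrightarrow\quad\hat v_a-\hat v_b-\hat v_c+\hat v_q\leq0\,.
\end{equation}

\section{A weighted Ricci trace and a commutator identity} \label{sec3}

\subsection{The weighted trace} \hfill \par

No normalization of the volume is needed in this section.

\begin{prop} \label{trace}
For every invariant metric $g$ and every adapted basis,
\begin{align}
\sum_\al2^\al\ric_\al&\ \geq\ \sum_\al\frac{c_\al}{x_\al}+\sum_{\al<\be<\ga}\frac{s_{\al\be\ga}}{x_\be}+\sum_{\al<\be<\ga}\frac{s_{\al\be\ga}}{x_\al}\Big(\frac{x_\ga}{x_\be}-1\Big)\,, \label{key}\\
\scal(g)&\ \leq\ \sum_\al\frac{c_\al}{x_\al}+2\sum_{\al<\be<\ga}\frac{s_{\al\be\ga}}{x_\ga}\,. \label{scal}
\end{align}
\end{prop}

\begin{proof}
Fix $\al<\be<\ga$ and put
$$\xi:=x_\be+x_\ga-x_\al\,,\qquad\eta:=x_\al+x_\ga-x_\be\,,\qquad\theta:=x_\al+x_\be-x_\ga\,.$$
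From $0<x_\al\leq x_\be\leq x_\ga$ we get $|\theta|\leq\eta\leq\xi$ and $\xi\geq x_\ga$. By \eqref{ric}, the quantity $s_{\al\be\ga}/(2x_\al x_\be x_\ga)$ occurs only in $\ric_\al$, $\ric_\be$ and $\ric_\ga$, with coefficients $\eta\theta$, $\xi\theta$ and $\xi\eta$, respectively. Its coefficient in the weighted trace is therefore
$$2^\al\eta\theta+2^\be\xi\theta+2^\ga\xi\eta\ \geq\ (2^\ga-2^\be-2^\al)\,\xi\eta\ \geq\ 2x_\ga(x_\al+x_\ga-x_\be)\,,$$
while its coefficient in the scalar curvature is
$$\eta\theta+\xi\theta+\xi\eta=(\eta+\theta)(\xi+\theta)-\theta^2\ \leq\ 4x_\al x_\be\,.$$
Summing over all triples and adding the terms $c_\al/x_\al\geq0$ gives both inequalities.
\end{proof}

\begin{cor} \label{bounds}
Suppose that $\Ric(g)\leq\kappa\,g$ with $\kappa>0$, and let $C:=2^{m+2}\kappa$. Then
\begin{align}
c_\al&\leq Cx_\al&&\text{for all }\al\,, \label{b1}\\
\big|[e_\al,e_\be]\big|^2&\leq Cx_\be&&\text{for }\al<\be\,, \label{b2}\\
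0\leq[ijk]\Big(\frac{\la_k}{\la_j}-1\Big)&\leq C\la_i&&\text{for }i\leq j\leq k\,. \label{b3}
\end{align}
\end{cor}

\begin{proof}
The left-hand side of \eqref{key} is at most $C/2$, and every term on the right is non-negative. This gives \eqref{b1}.

Let $\al<\be$. By \eqref{casimir} we have $|[e_\al,e_\be]|^2\leq c_\be+\sum_{\ga\neq\al,\be}s_{\al\be\ga}$. The middle element of each triple $\{\al,\be,\ga\}$ is at most $\be$. Hence $|[e_\al,e_\be]|^2/x_\be$ is bounded by the first two sums on the right of \eqref{key} together, and \eqref{b2} follows.

Finally, \eqref{b3} is trivial for $j=k$. For $j<k$, consider the terms of the last sum in \eqref{key} with $e_\al\in\fm_i$, $e_\be\in\fm_j$, $e_\ga\in\fm_k$. They add up to $[ijk](\la_k/\la_j-1)/\la_i$ if $i<j$, and to half of this if $i=j$.
\end{proof}

\begin{remark}
By \eqref{key} the weighted trace is non-negative. So an upper Ricci bound gives a lower bound for each $\ric_\al$, hence for $\scal(g)$, hence for $\Ric(g)$. In view of the estimate $|\Rm|\leq C(m)|\Ric|$ for homogeneous metrics \cite[Thm 4]{BLS}, the hypothesis of Theorem \ref{thmA} turns out to be equivalent to bounded curvature. We do not use this fact.
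\end{remark}

\subsection{Almost commuting pairs} \hfill \par

The following lemma is not needed for Theorem \ref{thmA}. Its proof uses a classical identity relating commutators to derivatives of matrix functions.

\begin{lemma} \label{comm}
Let $X_n\to X$ and $Y_n\to Y$ in $\fg$, with $[X,Y]=0$. Then there are sequences $U_n\to0$ and $V_n\to0$ in $\fg$ such that $[X_n,Y_n]=[U_n,Y_n]+[X_n,V_n]$. In particular,
\begin{equation} \label{commest}
\big|Q([X_n,Y_n],Z)\big|\leq|U_n|\,\big|[Y_n,Z]\big|+|V_n|\,\big|[X_n,Z]\big|\qquad\text{for all }Z\in\fg\,.
\end{equation}
\end{lemma}

\begin{proof}
Realize $\fg$ as a Lie algebra of skew-Hermitian matrices. Choose a complex polynomial $f$ such that $f=0$ and $f'=1$ at every eigenvalue of $X$. Since $X$ is diagonalizable, $f(X)=0$ and $f'(X)=\Id$. The matrix $D_n:=\frac{d}{dt}\big|_{t=0}f(X_n+tY_n)$ is a fixed polynomial expression in $X_n$ and $Y_n$. Since $X$ and $Y$ commute, $D_n\to f'(X)Y=Y$.

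Differentiating $[f(X_n+tY_n),X_n+tY_n]=0$ at $t=0$ gives $[X_n,D_n]=[f(X_n),Y_n]$. Thus
$$[X_n,Y_n]=[f(X_n),Y_n]+[X_n,Y_n-D_n]\,,\qquad f(X_n)\to0\,,\quad Y_n-D_n\to0\,.$$
Let $\pi$ be the orthogonal projection from the space of all complex matrices onto $\fg$, for the real inner product $\operatorname{Re}\Tr(A_1A_2^*)$. For $W\in\fg$, the operator $\ad(W)$ is skew-symmetric and preserves $\fg$, so it commutes with $\pi$. Applying $\pi$ to the last identity proves the first claim, with $U_n:=\pi(f(X_n))$ and $V_n:=\pi(Y_n-D_n)$. The second follows from the invariance of $Q$ and the Cauchy-Schwarz inequality.
\end{proof}

\section{Proofs of Theorem \ref{thmA} and Theorem \ref{thmB}} \label{sec4}

\subsection{The shrinking directions} \label{setup} \hfill \par

Throughout this section, $(g^{(n)})\subset\MG_1$ is a diverging sequence with $\Ric(g^{(n)})\leq\kappa\,g^{(n)}$. For each $n$ we choose a splitting as in \eqref{diag} and an adapted basis, and we mark the associated quantities with a superscript $(n)$. We write
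$$\la_i^{(n)}=\exp\big(t^{(n)}v_i^{(n)}\big)\,,\qquad t^{(n)}:=\Big(\sum_\al\big(\log x_\al^{(n)}\big)^2\Big)^{1/2}\,.$$
Divergence means that $t^{(n)}$ is unbounded. As in \cite[Sec 4.1]{Ped}, we pass to a subsequence along which:
\begin{itemize}
\item $t^{(n)}\to+\infty$, and the dimensions $d_i:=\dim\fm_i^{(n)}$ are constant;
\item each $e_\al^{(n)}$ converges to a vector $e_\al^{(\infty)}$;
\item each $v_i^{(n)}$ converges to a number $v_i$, and each $\la_i^{(n)}$ converges in $[0,+\infty]$.
\end{itemize}
Then $\fm_i^{(n)}$ converges to an $\Ad(\sH)$-module $\fm_i^{(\infty)}$, and $[ijk]^{(n)}$ converges to the corresponding constant $[ijk]^{(\infty)}$ of the limit splitting. We have $v_1\leq\dots\leq v_\ell$ and $\sum_id_iv_i^2=1$, and the volume normalization gives $\sum_id_iv_i=0$. Hence
\begin{equation} \label{ends}
v_1<0<v_\ell\,,\qquad\la_1^{(n)}\to0\,,\qquad\la_\ell^{(n)}\to+\infty\,.
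\end{equation}
Define
$$\Ish:=\big\{i\in I:\la_i^{(n)}\to0\big\}\,,\qquad\fl:=\fh+\sum_{i\in\Ish}\fm_i^{(\infty)}\,.$$

\begin{prop} \label{shrink}
The subspace $\fl$ is a toral $\sH$-subalgebra.
\end{prop}

\begin{proof}
It is $\Ad(\sH)$-invariant, and $\fh\subsetneq\fl\subsetneq\fg$ by \eqref{ends}. The space $\fl\cap\fm$ is spanned by those $e_\al^{(\infty)}$ for which $x_\al^{(n)}\to0$. These vectors commute with $\fh$ by \eqref{casimir} and \eqref{b1}, and with each other by \eqref{b2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\sK:=\sK(\fl)$ and apply Lemma \ref{group}.
\end{proof}

\subsection{The structure theorem} \hfill \par

The {\it limit direction} $v^{(\infty)}$ is the endomorphism of $\fm$ which equals $v_i\Id$ on $\fm_i^{(\infty)}$. Let $\hat v_1<\dots<\hat v_L$ be its eigenvalues, and define the integer $p$ by
$$\hat v_p=\max\big\{v_i:\la_i^{(n)}\text{ is bounded}\big\}\,.$$
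Then $\hat v_p\leq0$, and $\la_i^{(n)}\to+\infty$ whenever $v_i>\hat v_p$. We put
$$\fk_q:=\fh+\sum_{i\,:\,v_i\leq\hat v_q}\fm_i^{(\infty)}\quad\text{for }1\leq q\leq p\,,\qquad\fl':=\fk_p\supset\fl\,.$$
The following statement is \cite[Thm 4.3]{Ped}.

\begin{theorem} \label{structure}
The chain $\zeta:=(\fk_1,\dots,\fk_p)$ is a flag of $\sH$-subalgebras, $v^{(\infty)}$ is a $\zeta$-submersion direction, and $\fl$ is a toral $\sH$-subalgebra. Furthermore:
\begin{itemize}
\item[\rm A)] if $i\in\Ish$, $i\leq j\leq k$ and $[ijk]^{(\infty)}=0$, then $[ijk]^{(n)}\la_k^{(n)}/\la_j^{(n)}\to0$;
\item[\rm B)] if $i\in\Ish$, $j,k\in I$ and $[ijk]^{(\infty)}>0$, then $\la_k^{(n)}/\la_j^{(n)}\to1$;
\item[\rm C)] if $\fl'$ is toral, then $\limsup_{n}\scal(g^{(n)})\leq0$.
\end{itemize}
\end{theorem}

\begin{proof}
The claim on $\fl$ is Proposition \ref{shrink}. \smallskip

{\it The flag.} Let $i\leq j\leq k$ and $[ijk]^{(\infty)}>0$. By \eqref{b3} there is $C'>0$ such that $\la_k^{(n)}/\la_j^{(n)}\leq1+C'\la_i^{(n)}$ for large $n$. Taking logarithms, dividing by $t^{(n)}$ and passing to the limit, we get
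\begin{equation} \label{logs}
v_k-v_j\leq\max\{v_i,0\}\,.
\end{equation}
Fix $q\leq p$, so that $\hat v_q\leq0$. If $v_i,v_j\leq\hat v_q$, then \eqref{logs} gives $v_k\leq\hat v_q$. Hence the $\Ad(\sH)$-invariant subspace $\fk_q$ is closed under brackets. It is different from $\fg$ by \eqref{ends}, and so $\zeta$ is a flag. If $v_i\geq\hat v_q$, then \eqref{logs} gives
$$v_k-v_j-v_i\leq\max\{0,-v_i\}\leq-\hat v_q\,.$$
Since $v_k$ is the largest of the three numbers, permuting them cannot increase the left-hand side. This proves \eqref{subdir}. \smallskip

{\it Claims} A) {\it and} B). For $i\in\Ish$ and $i\leq j\leq k$, inequality \eqref{b3} shows that
\begin{equation} \label{AB}
[ijk]^{(n)}\la_k^{(n)}/\la_j^{(n)}\longrightarrow[ijk]^{(\infty)}\,.
\end{equation}
This contains A). In B) we may assume $j\leq k$ by symmetry. Since $\fl\cap\fm$ is abelian and $[ijk]^{(\infty)}>0$, we have $j\notin\Ish$. So $i<j$, and B) also follows from \eqref{AB}. \smallskip

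{\it Claim} C). Whether or not $\fl'$ is toral, we have
\begin{align}
[\fh,e_\al^{(\infty)}]=\{0\}\quad&\Longrightarrow\quad c_\al^{(n)}=0\ \text{ for large }n\,, \label{van1}\\
\al<\be<\ga\,,\quad[e_\al^{(\infty)},e_\be^{(\infty)}]=0\quad&\Longrightarrow\quad s_{\al\be\ga}^{(n)}/x_\ga^{(n)}\to0\,. \label{van2}
\end{align}
In \eqref{van1}, the sequence $c_\al^{(n)}$ tends to zero by \eqref{casimir}, and it takes finitely many values by Subsection \ref{metrics}. For \eqref{van2}, apply \eqref{commest} with $X_n=e_\al^{(n)}$, $Y_n=e_\be^{(n)}$ and $Z=e_\ga^{(n)}$. Together with \eqref{b2}, it gives
$$s_{\al\be\ga}^{(n)}\leq\big(|U_n|+|V_n|\big)^2\,Cx_\ga^{(n)}\,.$$

Now let $\fl'$ be toral and put $r:=\dim(\fl'\cap\fm)$. By \eqref{toral}, the vectors $e_1^{(\infty)},\dots,e_r^{(\infty)}$ commute with $\fh$ and with each other. Consider a term on the right of \eqref{scal}. If the index of its denominator is at most $r$, the term tends to zero by \eqref{van1} or \eqref{van2}. Otherwise its denominator tends to $+\infty$ and its numerator is bounded. So the right-hand side of \eqref{scal} tends to zero.
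\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By claim C), the $\sH$-subalgebra $\fl'$ is not toral. The group $\sK':=\sK(\fl')$ contains $\sK=\sK(\fl)$, and $\sK'/\sH$ is not a torus by Lemma \ref{group}. In particular, $\sK'\neq\sK$.
\end{proof}

\section{The Palais-Smale condition} \label{sec5}

We conclude by examining the Ricci curvature in the direction of the smallest eigenvalue.

\begin{prop} \label{first}
Every sequence as in Subsection \ref{setup} satisfies $\limsup_n\ric_1^{(n)}\leq0$.
\end{prop}

\begin{proof}
By Proposition \ref{shrink} and \eqref{van1}, we have $c_1^{(n)}=0$ for large $n$. Then \eqref{ric} gives
$$\ric_1^{(n)}\leq\frac12\sum_{1<\be<\ga}\frac{x_1^{(n)}}{x_\be^{(n)}}\cdot\frac{s_{1\be\ga}^{(n)}}{x_\ga^{(n)}}\,.$$
If $x_\be^{(n)}\to0$, then $[e_1^{(\infty)},e_\be^{(\infty)}]=0$ by \eqref{b2}. In this case the second factor tends to zero by \eqref{van2}, and the first is at most $1$. Otherwise $x_\be^{(n)}$ and $x_\ga^{(n)}$ are bounded away from zero, and the term tends to zero because $x_1^{(n)}$ does.
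\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
All the eigenvalues of $\Ric(g^{(n)})$ with respect to $g^{(n)}$ converge to $\ep/m>0$. In particular, they are bounded above. If the sequence were diverging, a subsequence would contradict Proposition \ref{first}. So it lies in a compact subset of $\MG_1$, and any of its limit points is Einstein by continuity.
\end{proof}

\begin{thebibliography}{BWZ}

\bibitem[Bes]{Bes} \textsc{A. L. Besse}, Einstein Manifolds, {\it Springer-Verlag}, {\it Berlin}, 1987.

\bibitem[B\"o1]{Bo1} \textsc{C. B\"ohm}, {\it Homogeneous Einstein metrics and simplicial complexes}, J. Differential Geom. {\bf 67} (2004), 79--165.

\bibitem[B\"o2]{Bo2} \textsc{C. B\"ohm}, {\it On the long time behavior of homogeneous Ricci flows}, Comment. Math. Helv. {\bf 90} (2015), 543--571.

\bibitem[BK]{BK} \textsc{C. B\"ohm, M. M. Kerr}, {\it Homogeneous Einstein metrics and butterflies}, \texttt{arXiv:2107.06609}.

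\bibitem[BLS]{BLS} \textsc{C. B\"ohm, R. Lafuente, M. Simon}, {\it Optimal curvature estimates for homogeneous Ricci flows}, Int. Math. Res. Not. IMRN (2019), 4431--4468.

\bibitem[BWZ]{BWZ} \textsc{C. B\"ohm, M. Wang, W. Ziller}, {\it A variational approach for compact homogeneous Einstein manifolds}, Geom. Funct. Anal. {\bf 14} (2004), 681--733.

\bibitem[KP]{KP} \textsc{A. M. Krishnan, F. Pediconi}, {\it On the long time behavior of ancient homogeneous Ricci flows}, \texttt{arXiv:2602.15661}.

\bibitem[KPS]{KPS} \textsc{A. M. Krishnan, F. Pediconi, S. Sbiti}, {\it Toral symmetries of collapsed ancient solutions to the homogeneous Ricci flow}, \texttt{arXiv:2312.01469}.

\bibitem[Ped]{Ped} \textsc{F. Pediconi}, {\it Diverging sequences of unit volume invariant metrics with bounded curvature}, Ann. Global Anal. Geom. {\bf 56} (2019), 519--553, \texttt{arXiv:1812.08074}.

\bibitem[WZ]{WZ} \textsc{M. Wang, W. Ziller}, {\it Existence and non-existence of homogeneous Einstein metrics}, Invent. Math. {\bf 84} (1986), 177--194.

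\end{thebibliography}

\end{document}
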